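# Limits of tame automorphisms, additive actions and localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every additive group action on affine 3-space that fixes the coordinate $z$ becomes a limit of tame automorphisms once its vector field is multiplied by a suitable non-zero polynomial in $z$. In every dimension, the closure of the tame group contains the locally tame automorphisms whose linear part is tame.

## 1. Questions and results

Let $k$ be an algebraically closed field of characteristic zero. The *tame* subgroup $T\subset \mathrm{Aut}(\mathbb A^n_k)$ is generated by the affine and the triangular automorphisms. We write $\overline T$ for its closure in the Zariski topology (recalled in Section 2).

Which automorphisms lie in $\overline T$? Shafarevich [Sh] asserted that all of them do, but his argument is not valid (see [FK]). Shestakov and Umirbaev [SU] proved that $T\neq\mathrm{Aut}(\mathbb A^3)$. Edo and Poloni [EP] then found wild elements of $\overline T$, and Kuroda [K1] generalized their examples. As far as I know, these examples all come from exponentials of multiples of triangular derivations.

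We treat **all** locally nilpotent derivations $\delta$ of $k[x,y,z]$ with $\delta z=0$. For each of them there is a non-zero $p\in k[z]$ such that $\exp(q\delta)\in\overline T$ for every multiple $q$ of $p$ in $k[z]$ (Theorem 4.3). So every $\mathbb G_a$-action fixing $z$ has the same general orbits as an action contained in $\overline T$. This follows from a statement valid in all dimensions, which also locates the zeros of $p$ (Theorem 4.2).

The method gives a local–global principle as well (Theorem 5.1). Berson, van den Essen and Wright [BEW] proved that locally tame automorphisms over a polynomial ring become tame after adding variables. We show that they lie in $\overline T$ without adding any. A hypothesis on the linear part is needed only in relative dimension two over a base of dimension at least two.

These results fall short of a full description of $\overline T$. In particular, I do not decide whether one can always take $p=1$, nor whether Nagata's automorphism lies in $\overline T$.

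Section 2 recalls the topology. Section 3 proves a degeneration lemma and applies it to flags of subalgebras. Additive actions are treated in Section 4, and locally tame automorphisms in Section 5.

## 2. The Zariski topology of $\mathrm{Aut}(\mathbb A^n)$

Automorphisms are written as tuples of polynomials and composed as maps.

**Definition 2.1.** A *family* parametrized by a variety $S$ is an $S$-automorphism of $S\times\mathbb A^n$. It gives a map $S(k)\to\mathrm{Aut}(\mathbb A^n)$. A subset of $\mathrm{Aut}(\mathbb A^n)$ is *closed* if its preimage under every such map is closed.

This is the usual ind-group topology [FK]. Inversion and left and right translations are homeomorphisms, so $\overline T$ is a subgroup. Apart from this, we only use the following fact.

$(\ast)$ *If a family parametrized by $\mathbb A^s$ takes values in $\overline T$ on $(k^*)^s$, then its value at the origin lies in $\overline T$.*

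For a locally nilpotent derivation $\delta$, we denote by $\exp(\delta)$ the time-one map of its flow. If $\delta Q=0$, then $Q\delta$ is also locally nilpotent. A locally nilpotent derivation over $k[t_1,\dots,t_s]$ exponentiates to a family parametrized by $\mathbb A^s$.

## 3. Technical preliminaries

### 3.1. Flags

From now on $n=r+m$ with $r,m\geq1$. We put $R=k[z_1,\dots,z_r]$ and $x=(x_1,\dots,x_m)$, and view automorphisms of $\mathbb A^m_R$ as automorphisms of $\mathbb A^n$ fixing the $z_j$. We fix a maximal ideal $\mathfrak m\subset R$ and put $O=R_{\mathfrak m}$.

Let $A$ be a domain. An automorphism $\beta$ of $\mathbb A^m_A$ is *triangular* if
$$\beta_j=u_jx_j+h_j(x_1,\dots,x_{j-1}),\qquad u_j\in A^*.$$
An automorphism is *tame over $A$* if it is a product of triangular automorphisms and permutations of the variables. When $A$ is local, this includes all of $\mathrm{GL}_m(A)$.

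The *flag* of an automorphism $f=(f_1,\dots,f_m)$ is the chain of subalgebras $A[f_1,\dots,f_j]$ of $A[x]$. Since $A$ is a domain, $f$ and $f'$ have the same flag if and only if $f'=\beta\circ f$ with $\beta$ triangular.

An $A$-derivation $\delta$ of $A[x]$ is *triangular in $f$* if $\delta f_j\in A[f_1,\dots,f_{j-1}]$ for all $j$. Such a derivation is locally nilpotent, and the condition depends only on the flag of $f$.

### 3.2. A degeneration lemma

For $1\le i<m$, write $w=(x_1,\dots,x_{i-1})$, $y=x_i$ and $\xi=x_{i+1}$. To a polynomial $g(w,y)$ we attach
$$\ell=\xi+g,\qquad \partial=\partial_y-\frac{\partial g}{\partial y}\,\partial_\xi. \tag{1}$$
Thus $\partial$ is the partial derivative with respect to $y$ in the coordinates $(w,y,\ell,x_{i+2},\dots,x_m)$.

The proof of the next lemma perturbs a triangular derivation in the direction of the base. This is the mechanism behind the examples of [EP] and [K1]. We add a second perturbation and take a norm, which gives a factor $p$ that is independent of $g$ and does not vanish at $\mathfrak m$.

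**Lemma 3.1.** *Let $b\in R\setminus\mathfrak m$ and $N\ge2$. There is $p\in b^2R\setminus\mathfrak m$ with the following property. For every $g\in b^{-1}R[w,y]$ with $g(w,0)=0$ and $\deg_y g<N$, and every $\kappa\in k$,*
$$\exp(\kappa\, p\,\ell\,\partial)\in\overline T .$$

*Proof.* After an affine change of the $z_j$, we may assume that $\mathfrak m$ is the origin and that the leading coefficient of $b$ in $z_1$ is constant. Write $z=z_1$ and $e=\deg_z b$. The variables $z_2,\dots,z_r$ and $w$ are omitted from the notation.

*Choice of $p$.* Put $J(z)=\int_0^z b(\sigma)\,d\sigma$, and let $J_0\in k[z]$ be its restriction to $z_2=\dots=z_r=0$. As $b\notin\mathfrak m$, the root $0$ of $J_0$ is simple. Let $a_1,\dots,a_e\in k^*$ be the other roots, with multiplicities.

For $a\neq0$, the bilinear form $(E,E')\mapsto\int_0^aEE'$ on $k[\sigma]$ is non-degenerate, because Hilbert matrices are invertible. As $k$ is infinite, we can choose $E\in k[\sigma]$ with $\int_0^{a_j}EJ_0^N\ne0$ for all $j$.

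Let $\alpha_1,\dots,\alpha_e$ be the roots in $\sigma$ of $(J(\sigma)-J(z))/(\sigma-z)$. This polynomial has constant leading coefficient, so the symmetric expression
$$\rho=\prod_{j=1}^e\int_z^{\alpha_j}E(\sigma)\,\bigl(J(\sigma)-J(z)\bigr)^N d\sigma$$
belongs to $R$. Its value at the origin is $\prod_j\int_0^{a_j}EJ_0^N\neq0$. Set $p=\rho b$.

*A tame family.* Put $c(z,y)=-b\,\partial g/\partial y$. This is a polynomial of degree at most $N-2$ in $y$, and $b\partial=b\partial_y+c\partial_\xi$. Define
$$C(z,y)=c(z,y)+tE(z)y^N,\qquad \delta_t=t\,\partial_z+b\,\partial_y+C\,\partial_\xi .$$
The derivation $\delta_t$ is triangular over $k[t]$ for a suitable order of the $n$ variables, hence locally nilpotent. It annihilates
$$u=J(z)-ty\quad\text{and}\quad v=\xi-I(z,u),$$
where
$$I(\zeta,U)=\frac1t\int_0^\zeta C\Bigl(\sigma,\frac{J(\sigma)-U}{t}\Bigr)d\sigma .$$

For $t\in k^*$, replacing $(y,\xi)$ by $(u,v)$ is a tame change of coordinates of $\mathbb A^n$, which turns $\delta_t$ into $t\partial_z$. Consequently, if $Q$ is a polynomial in $u,v,w,z_2,\dots,z_r$, then $\exp(\kappa Q\delta_t)$ is tamely conjugate to $z\mapsto z+\kappa tQ$, and so is tame.

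We apply this to
$$Q=t^{Ne}\prod_{J(\zeta)=u}\bigl(v+I(\zeta,u)\bigr).$$
The product runs over the $e+1$ roots of $J(\zeta)=u$. It is a polynomial in $u,v,w,z_2,\dots,z_r$ over $k[t^{\pm1}]$, since $J$ has constant leading coefficient.

*The limit.* We expand $Q$ in powers of $t$, in the original coordinates. Let $\Omega$ be an algebraic closure of the function field of $\mathbb A^n$. The roots $z,\alpha_1,\dots,\alpha_e$ of $J(\zeta)=J(z)$ are distinct, because $J(z)$ is transcendental over $k(z_2,\dots,z_r)$. By Hensel's lemma they lift to roots $\zeta_0,\zeta_1,\dots,\zeta_e\in\Omega[[t]]$ of $J(\zeta)=u$. The corresponding factors are
$$v+I(\zeta_j,u)=\xi-\frac1t\int_{\zeta_j}^{z}C\Bigl(\sigma,\frac{J(\sigma)-u}{t}\Bigr)d\sigma .$$

For $j=0$ we have $\zeta_0=z-t\vartheta$ with $\vartheta=y/b+O(t)$. The substitution $\sigma=z-t\tau$ shows that this factor equals
$$\xi-\int_0^{\vartheta}C\Bigl(z-t\tau,\;y+\frac{J(z-t\tau)-J(z)}{t}\Bigr)d\tau .$$
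Modulo $t$ this is
$$\xi-\int_0^{y/b}c(z,y-b\tau)\,d\tau=\xi+g=\ell,$$
where we used $g(w,0)=0$.

For $j\geq1$, the terms coming from $\xi$ and $c$ have a pole of order at most $N-1$ in $t$. The factor is therefore
$$t^{-N}\Bigl(\int_z^{\alpha_j}E(\sigma)\bigl(J(\sigma)-J(z)\bigr)^Nd\sigma+O(t)\Bigr).$$

Hence $Q=\rho\ell+O(t)$. Being a Laurent polynomial in $t$ with coefficients in $R[x]$, it lies in $R[x][t]$. So $\exp(\kappa Q\delta_t)$ is a family parametrized by $\mathbb A^1$. It is tame for $t\neq0$ and equals $\exp(\kappa p\ell\partial)$ at $t=0$, and $(\ast)$ applies.

Finally, $\rho$ does not depend on $g$, and we have just seen that $\rho\ell$ is a polynomial. Taking $g=y/b$ gives $b\mid\rho$, so $b^2\mid p$. $\square$

### 3.3. The degeneration lemma applied to flags

We introduce two indeterminates $\lambda,\mu$, which will be needed in Section 5, and put
$$R_s=R[\lambda,\mu,t_1^{\pm1},\dots,t_s^{\pm1}],\qquad O_s=O[\lambda,\mu,t_1^{\pm1},\dots,t_s^{\pm1}].$$
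Call an automorphism of $\mathbb A^m_{R_s}$ *admissible* if it lies in $\overline T$ whenever $\lambda,\mu$ are replaced by elements of $R$ and the $t_j$ by elements of $k^*$. Admissible automorphisms form a group.

**Lemma 3.2.** *Let $f$ be tame over $O[\lambda,\mu]$. There are an integer $s\ge0$, an automorphism $F$ of $\mathbb A^m$ over $O[\lambda,\mu,t_1,\dots,t_s]$, and an admissible automorphism $\psi$ over $R_s$, such that:*

1. *$F$ specializes to $f$ at $t_1=\dots=t_s=0$;*
2. *$F$ and $\psi$ have the same flag over $O_s$.*

*Proof.* For $f=\mathrm{id}$, take $s=0$ and $F=\psi=\mathrm{id}$. Suppose that $(F,\psi)$ works for $f$. If $\gamma$ is triangular, then $(\gamma\circ F,\psi)$ works for $\gamma\circ f$. It remains to treat the automorphism $f'$ obtained from $f$ by exchanging $f_i$ and $f_{i+1}$.

Write $F=\beta\circ\psi$ with $\beta$ triangular over $O_s$. With the notation (1), there is $g\in O_s[w,y]$ with $g(w,0)=0$ such that
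$$\beta_i=u_i\,y+h(w),\qquad \beta_{i+1}=u_{i+1}\,\ell+h'(w),\qquad u_i,u_{i+1}\in O_s^* .$$
Choose $b\in R\setminus\mathfrak m$ with $bg\in R_s[w,y]$, and $N\geq 2$ with $N>\deg_yg$. Let $p$ be given by Lemma 3.1.

The unit $u_{i+1}/(u_ip)$ of $O_s$ has the form $aM$, with $a\in O^*$ and $M$ a Laurent monomial in $t_1,\dots,t_s$. Put
$$\kappa=M/t_{s+1},\qquad \theta=\exp(\kappa p\ell\partial),\qquad \psi'=\theta\circ\psi .$$
Since $b^2\mid p$, the automorphism $\theta$ is defined over $R_{s+1}$. Every specialization of $g$ and $\kappa$ satisfies the hypotheses of Lemma 3.1, with the same $b$ and $N$. So $\theta$ and $\psi'$ are admissible.

The components of $\theta$ of index $i$ and $i+1$ are
$$y+\kappa p\ell\quad\text{and}\quad \ell-g(w,y+\kappa p\ell),$$
and its other components are those of the identity. Hence the flags of $\psi'$ and $\psi$ over $O_{s+1}$ differ only in the $i$-th term. For $\psi'$, this term is generated by $\psi_1,\dots,\psi_{i-1}$ and $(y+\kappa p\ell)\circ\psi$.

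Put $\varepsilon=at_{s+1}$ and
$$F'=(F_1,\dots,F_{i-1},\;F_{i+1}+\varepsilon F_i,\;F_i,\;F_{i+2},\dots,F_m).$$
This is an automorphism over $O[\lambda,\mu,t_1,\dots,t_{s+1}]$ which specializes to $f'$. Since $u_{i+1}=\varepsilon u_i\kappa p$, we have
$$\beta_{i+1}+\varepsilon\beta_i=\varepsilon u_i\,(y+\kappa p\ell)+h'(w)+\varepsilon h(w).$$
As $\varepsilon u_i$ is a unit of $O_{s+1}$, the automorphisms $F'$ and $\psi'$ have the same flag. $\square$

## 4. Additive actions in $\overline T$

**Proposition 4.1.** *Let $f$ be tame over $O[\lambda,\mu]$, and let $\delta$ be an $O[\lambda,\mu]$-derivation that is triangular in $f$. There is $p\in R\setminus\mathfrak m$ such that, for all $q\in pR$ and all values of $\lambda,\mu$ in $R$, the derivation $q\delta$ preserves $R[x]$ and $\exp(q\delta)\in\overline T$.*

*Proof.* Write $\delta f_j=a_j(f_1,\dots,f_{j-1})$, and take $F$ and $\psi$ from Lemma 3.2. Define a derivation $D$ over $O[\lambda,\mu,t_1,\dots,t_s]$ by
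$$DF_j=a_j(F_1,\dots,F_{j-1}).$$
It is locally nilpotent and specializes to $\delta$. Choose $p\in R\setminus\mathfrak m$ clearing the denominators of $Dx_1,\dots,Dx_m$.

Let $q\in pR$. Over $O_s$, the derivation $qD$ is triangular in $F$, hence in $\psi$. It also preserves $R_s[x]=R_s[\psi_1,\dots,\psi_m]$. Therefore
$$qD\psi_j\in R_s[\psi_1,\dots,\psi_{j-1}]\quad\text{for all }j.$$
It follows that $\exp(qD)=\psi^{-1}\circ\gamma\circ\psi$ with $\gamma$ triangular over $R_s$. So $\exp(qD)$ is admissible.

Now fix values of $\lambda,\mu$ in $R$. Then $\exp(qD)$ is a family parametrized by $\mathbb A^s$, with values in $\overline T$ on $(k^*)^s$ and value $\exp(q\delta)$ at the origin. We conclude by $(\ast)$. $\square$

For a locally nilpotent $R$-derivation $\delta$ of $R[x]$, put
$$\mathcal I(\delta)=\{p\in R\;:\;\exp(q\delta)\in\overline T\text{ for all }q\in pR\}.$$
This is an ideal, because $q\mapsto\exp(q\delta)$ is a group homomorphism. Proposition 4.1, applied to data independent of $\lambda$ and $\mu$, gives the following.

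**Theorem 4.2.** *If $\delta$ is triangular in an automorphism that is tame over $R_{\mathfrak m}$, then $\mathcal I(\delta)\not\subset\mathfrak m$.*

In dimension three the hypothesis holds at almost every point.

**Theorem 4.3.** *Let $\delta$ be any locally nilpotent derivation of $k[x,y,z]$ with $\delta z=0$. There is a non-zero $p\in k[z]$ such that $\exp(q\delta)\in\overline T$ for all $q\in p\,k[z]$.*

*Proof.* By Rentschler's theorem [Re] over the field $k(z)$, there is an automorphism $f=(f_1,f_2)$ of $\mathbb A^2_{k(z)}$ with $\delta f_1=0$ and $\delta f_2=a(f_1)$ for some polynomial $a$. By the theorem of Jung and van der Kulk [J, vdK], $f$ is tame over $k(z)$.

For all but finitely many maximal ideals $\mathfrak m\subset k[z]$, the polynomial $a$, the triangular factors of $f$ and their inverses are defined over $k[z]_{\mathfrak m}$. Theorem 4.2 gives $\mathcal I(\delta)\neq0$. $\square$

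**Remark 4.4.** Here is an example that does not come from a triangular derivation over $k[z]$. Put
$$\Delta=y^2-xz,\qquad L=y+\Delta^2,\qquad \delta=-(1+4y\Delta)\,\partial_x-2z\Delta\,\partial_y .$$
Then $\delta L=0$ and $\delta\Delta=z$, and $(L,\Delta)$ is tame over $k[z^{\p1}]$, the ring of Laurent polynomials in $z$. By Theorem 4.2, $\exp(z^d\delta)\in\overline T$ for all large $d$.

Suppose that a non-zero derivation proportional to $\delta$ were triangular in a $k[z]$-automorphism $(Y,X)$. As $\delta x$ and $\delta y$ are coprime, that derivation is a polynomial multiple of $\delta$, so $\delta Y\in k[z]$. Thus $Y=\alpha\Delta+P(L)$, where $\alpha$ and the coefficients of $P$ are Laurent polynomials in $z$.

Modulo $z$, the elements $\Delta,1,L,L^2,\dots$ become polynomials in $y$ of distinct even degrees. Hence $\alpha$ and $P$ have no pole at $z=0$, and $Y|_{z=0}$ is a polynomial in $y$ that is not of degree one. It is therefore not a variable of $k[x,y]$, a contradiction.

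In particular, the automorphisms $\exp(z^d\delta)$ are wild, by the following standard argument (compare [K2]). A tame automorphism fixing $z$ is tame over $k[z]$ [SU]. If its iterates have bounded degree, cyclic reduction in the Jung–van der Kulk amalgam conjugates it over $k[z]$ to an affine or a triangular one. If it is an exponential, its logarithm is then triangularizable over the principal ideal domain $k[z]$.

## 5. Locally tame automorphisms

An automorphism of $\mathbb A^m_R$ is *locally tame* if it is tame over $R_{\mathfrak m}$ for every maximal ideal $\mathfrak m$. Its *linear part* is its Jacobian matrix with respect to $x$ at $x=0$, an element of $\mathrm{GL}_m(R)$.

The proof below uses Quillen's patching argument [Q], in the form used for polynomial automorphisms in [BCW] and [BEW]. Proposition 4.1 takes the place of the additional variables of [BEW].

**Theorem 5.1.** *Let $f$ be a locally tame automorphism of $\mathbb A^m_R$ whose linear part lies in $\overline T$. Then $f\in\overline T\subset\mathrm{Aut}(\mathbb A^{r+m})$.*

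*In particular, if $m\neq2$ or $r=1$, every locally tame automorphism lies in $\overline T$.*

*Proof.* If $m\ne2$ or $r=1$, the group $\mathrm{GL}_m(R)$ is generated by constant and elementary matrices, and so lies in $T$. This is clear for $m=1$, follows from Euclidean division for $r=1$, and is Suslin's theorem [Su] for $m\geq3$. So the second assertion follows from the first.

Composing with a translation over $R$ and with the inverse of the linear part, we may assume that $f(0)=0$ and that the linear part is the identity. Then
$$f_\lambda(x)=\lambda^{-1}f(\lambda x)$$
is an automorphism over $R[\lambda]$, with $f_0=\mathrm{id}$ and $f_1=f$. Put
$$\mathcal I=\{p\in R\;:\;f_{\lambda+\mu}\circ f_\lambda^{-1}\in\overline T\ \text{ for all }\lambda\in R,\ \mu\in pR\}.$$
This is an ideal, as $\overline T$ is a group. It suffices to show that $\mathcal I$ is contained in no maximal ideal, since we may then take $\lambda=0$ and $\mu=1$.

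Fix $\mathfrak m$. Over $O=R_{\mathfrak m}$, write $f$ as a product of linear and elementary maps. An elementary map is one that adds to one variable a polynomial in the others.

By inserting translations between the factors, we can make each factor fix the origin; it remains linear or elementary. We then separate the linear part of each elementary factor and move all linear factors to one end, where their product is the identity. This gives $f=e_1\circ\dots\circ e_l$, where in suitable linear coordinates $y=\gamma_jx$, with $\gamma_j\in\mathrm{GL}_m(O)$,
$$e_j=\exp\bigl(P_j(y_1,\dots,y_{m-1})\,\partial_{y_m}\bigr)$$
and $P_j$ has no terms of degree less than two.

Consequently $f_\lambda=e_{1,\lambda}\circ\dots\circ e_{l,\lambda}$, where $e_{j,\lambda}$ is obtained by replacing $P_j$ with $\lambda^{-1}P_j(\lambda y)$. We have
$$e_{j,\lambda+\mu}=\exp(\mu\eta_j)\circ e_{j,\lambda}$$
for an $O[\lambda,\mu]$-derivation $\eta_j$ that is triangular in $\gamma_j$. Setting $\varphi_j=e_{1,\lambda}\circ\dots\circ e_{j-1,\lambda}$, we get
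$$f_{\lambda+\mu}\circ f_\lambda^{-1}=\prod_{j=1}^l\varphi_j\circ\exp(\mu\eta_j)\circ\varphi_j^{-1}=\prod_{j=1}^l\exp(\mu\delta_j).$$
Here $\delta_j$ is triangular in $\gamma_j\circ\varphi_j^{-1}$, which is tame over $O[\lambda,\mu]$.

Let $p_j\in R\setminus\mathfrak m$ be given by Proposition 4.1 for $\delta_j$, and put $p=p_1\cdots p_l$. For $\lambda\in R$ and $\mu\in pR$, that proposition with $q=\mu$ shows that every factor $\exp(\mu\delta_j)$ lies in $\overline T$. Hence $p\in\mathcal I\setminus\mathfrak m$. $\square$
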